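\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\slope}{sl}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\fr}{^{\mathrm F^r}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ga}[1]{\mathbb G_{a(#1)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
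\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Good Filtration Dimension of Frobenius Twists and Irreducible Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in good characteristic $p$. We attach to a $G$-module $M$ a finite set of cocharacters, coming from its support variety over the $r$th Frobenius kernel. We show that the good filtration dimension of $M\otimes N\fr$ is the largest weight of $N$ on these cocharacters, with an error bounded by the filtration dimensions of $M$ and $N$. There is no error if $M$ is tilting and $N$ has a good filtration. We deduce asymptotic formulas for the good filtration dimension of all irreducible modules, including those of singular highest weight, and for the global dimension of generalised Schur algebras. For $\SL_n$ we compute the cocharacter which governs the global dimension explicitly, in every characteristic, from the base $p$ digits of $n$.
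\end{abstract}

\maketitle

\section*{Introduction and Background}

The good filtration dimension of a module was introduced by Friedlander and Parshall~\cite{FP}. Parker~\cite{P1} found it for all irreducible modules for $\SL_2$ and $\SL_3$, by way of the modules $\nabla_p(\lambda)=L(\lambda_0)\otimes\nabla(\lambda_1)\frob$, and deduced the global dimensions of the corresponding Schur algebras. She later showed that for a regular weight $\lambda$ of any group it is the number of hyperplanes separating $\lambda$ from the fundamental alcove~\cite{P2}. For singular weights this number is only an upper bound, and for $\SL_3$ it is already about twice too large. When $p$ is less than the Coxeter number all weights are singular. The main earlier result in that range is the global dimension of the Schur algebra of $\GL_n$ in degrees at most $n$, due to Totaro~\cite{To} and, in the quantum case, Donkin~\cite{Dbk}.

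In this paper we show that, for all weights and all good primes, these dimensions are governed by support varieties. Each point of the support variety of $M$ over the Frobenius kernel $G_r$ has an optimal cocharacter in the sense of Kempf. Let $h_{M,r}(N)$ be the largest weight of $N$ on any of these cocharacters. Our main result, Theorem~\ref{thm:main}, is that
\[
h_{M,r}(N)-\wfd(M)\ \le\ \gfd\bigl(M\otimes N\fr\bigr)\ \le\ h_{M,r}(N)+\gfd(M)+\gfd(N)
\]
for all non-zero $M$ and $N$. The term $\wfd(M)$ may be omitted if $M$ is irreducible. For $r=1$ the cocharacters are given by weighted Dynkin diagrams. The values $2(a+b)$ and $a+b$ found in~\cite{P1} come from the regular and the subregular nilpotent orbit of $\SL_3$.

The theorem gives $\gfd(L(\lambda))$ for every $\lambda$, up to an error of the order of the square root of $\lambda$ (Theorem~\ref{thm:irr}). It also gives the global dimension of the generalised Schur algebra $S(\lambda)$ (Theorem~\ref{thm:glob}). For $\SL_n$ we find an explicit vector $\gamma_n$ with
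\[
\glob S(\lambda)\le 2\pair{\lambda}{\gamma_n}.
\]
Equality holds if $\lambda$ is divisible by a power of $p$ greater than $n/2$, and the difference is bounded if $p\nmid n$ (Theorem~\ref{thm:sln}). We do not obtain the exact value of $\gfd(L(\lambda))$ for every $\lambda$.

We first prove the inequalities up to unknown constants, using the support theory of Suslin, Friedlander and Bendel~\cite{SFB1,SFB2} and the finite generation theorem of Touz\'e and van der Kallen~\cite{TvdK}. We then remove the constants by passing to tensor powers. This is possible because $\gfd(M^{\otimes m})=m\gfd(M)$, which we deduce from a theorem of Mazorchuk and Ovsienko~\cite{MO}. Finite generation was first used to bound good filtration dimensions by van der Kallen~\cite{vdK}. A related link between tilting modules and nilpotent orbits, for $p$ greater than the Coxeter number, appears in the work of Achar and Hardesty~\cite{AH}.

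We now fix notation, and refer to~\cite{Jan} for the standard theory. Let $k$ be algebraically closed of characteristic $p$. Let $G$ be a simple, simply connected group over $k$, with Lie algebra $\g$ and Frobenius morphism $\mathrm F$. We assume that $p$ is good for $G$, which is no restriction for $\SL_n$. Let $T$ be a maximal torus, $\Phi$ the root system, and $B\supseteq T$ the Borel subgroup belonging to the negative roots. We write $X$, $X^+$ and $X_r$ for the sets of weights, dominant weights and $p^r$-restricted weights. The fundamental weights are $\omega_i$, and $w_0$ is the longest element of the Weyl group. We put $|\lambda|=\pair{\lambda}{\rho^\vee}$, where $\rho^\vee$ is half the sum of the positive coroots. The induced, Weyl and irreducible modules are $\nabla(\lambda)$, $\Delta(\lambda)$ and $L(\lambda)$. Modules are non-zero and finite dimensional unless the context says otherwise.

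Let $\sigma$ be the Chevalley involution of $G$, which commutes with $\mathrm F$ and inverts $T$. We write $M^\sigma$ for the twist of $M$ by $\sigma$. Then $M^\circ=(M^\sigma)^*$ is the contravariant dual, so $L(\lambda)^\circ\cong L(\lambda)$.

A \emph{good resolution} of $M$ is an exact sequence $0\to M\to M_0\to\dots\to M_d\to0$ in which each $M_i$ has a good filtration. The least possible $d$ is $\gfd(M)$. It is also the largest $i$ with $\Ext^i_G(\Delta(\mu),M)\ne0$ for some $\mu$~\cite{FP}. We have $\gfd(M^\sigma)=\gfd(M)$, and we put $\wfd(M)=\gfd(M^\circ)=\gfd(M^*)$. For a finite saturated set $\pi\subseteq X^+$ the generalised Schur algebra $S(\pi)$ is quasi-hereditary, and its $\Ext$ groups agree with those of $G$~\cite{D1}. We write $S(\lambda)$ when $\pi=\{\mu\in X^+\mid\mu\le\lambda\}$. For $G=\SL_n$ and $\lambda=d\omega_1$ this is the Schur algebra $S(n,d)$.

\section{Good filtration dimensions of tensor powers}

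We begin with some standard facts.

\begin{lem}\label{lem:basic}
Let $M$ and $N$ be $G$-modules and $\lambda\in X^+$.
\begin{enumerate}
\item[(i)] $\gfd(M\otimes N)\le\gfd(M)+\gfd(N)$.
\item[(ii)] $\Ext^i_G(N,M)=0$ for $i>\wfd(N)+\gfd(M)$.
\item[(iii)] $\gfd(L(\lambda))\le|\lambda|$.
\item[(iv)] $M$ has a good resolution of length $\gfd(M)$ all of whose weights lie in the convex hull of the weights of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
A tensor product of modules with good filtrations has a good filtration~\cite{Ma}, so (i) follows by tensoring resolutions. Part (ii) is~\cite[lemma 2.2]{P1}. For (iii) use induction, noting that the composition factors $L(\mu)$ of $\nabla(\lambda)/L(\lambda)$ have $|\mu|\le|\lambda|-1$. For (iv), truncate an injective resolution of $M$ over $S(\pi)$, where $\pi$ is the smallest saturated set for which $M$ is an $S(\pi)$-module.
\end{proof}

The next Lemma is due to Mazorchuk and Ovsienko~\cite{MO}. We include a short proof using minimal tilting complexes, for which see also~\cite{Gr}.

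\begin{lem}\label{lem:MO}
If $d=\gfd(M)$ then $H^{2d}(G,M\otimes M^\sigma)\cong\Ext^{2d}_G(M^\circ,M)$ is non-zero.
\end{lem}
\begin{proof}
In the derived category $M$ is isomorphic to a bounded complex $T^\bullet$ of tilting modules. Morphisms between such complexes are homotopy classes of chain maps. After removing contractible summands, we may assume that no component of a differential between indecomposable summands is an isomorphism.

Let $e$ be the largest degree with $T^e\ne0$. Then $d\le e$. An isomorphism $(T^e)^\circ\to T^e$ is a chain map $(T^\bullet)^\circ\to T^\bullet[2e]$. It is not null-homotopic, since a sum of maps factoring through differentials lies in the radical. Thus $\Ext^{2e}_G(M^\circ,M)\ne0$, and Lemma~\ref{lem:basic}(ii) gives $e\le d$.
\end{proof}

\begin{propn}\label{propn:power}
We have $\gfd(M\otimes M^\sigma)=2\gfd(M)$, and $\gfd(M^{\otimes m})=m\gfd(M)$ for all $m\ge1$.
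\end{propn}
\begin{proof}
The first equality follows from Lemmas~\ref{lem:basic}(i) and~\ref{lem:MO}. Put $d=\gfd(M)$ and $E=M\otimes M^\sigma$. Every tensor power of $E$ is isomorphic to its twist by $\sigma$. Applying the first equality repeatedly, we get $\gfd(E^{\otimes q})=2qd$ whenever $q$ is a power of $2$. Take such a $q\ge m$. By Lemma~\ref{lem:basic}(i),
\[
2qd\le\gfd(M^{\otimes m})+(q-m)d+qd .
\]
So $\gfd(M^{\otimes m})\ge md$. The reverse inequality is Lemma~\ref{lem:basic}(i).
\end{proof}

Lemmas~\ref{lem:basic}(ii) and~\ref{lem:MO} also give the following, again due to~\cite{MO}.

\begin{cor}\label{cor:glob}
The global dimension of $S(\pi)$ is twice the largest good filtration dimension of an $S(\pi)$-module.
\end{cor}

\section{One-parameter subgroups}

Throughout this section and the next we fix $r\ge1$. The distribution algebra of the $r$th Frobenius kernel $\Ga r$ of the additive group is
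\[
D_r=k[u_0,\dots,u_{r-1}]/(u_0^p,\dots,u_{r-1}^p),
\]
where $u_i$ is dual to the $p^i$th power of the coordinate. Let $\V_r$ be the affine variety of homomorphisms $x:\Ga r\to G$. Such an $x$ is determined by the images $x_i\in\Dist(G_r)$ of the $u_i$. The group $G$ acts on $\V_r$ by conjugation. A scalar $t$ acts by $(t\cdot x)(a)=x(ta)$, which multiplies $x_i$ by $t^{p^i}$. The \emph{support variety} $\V_r(M)$ is the set of $x$ for which $M$ is not free over $k[u]/(u^p)$, with $u$ acting as $x_{r-1}$.

Let $H=\bigoplus_{b\text{ even}}H^b(G_r,k)$. We collect the results which we need from~\cite{FS,SFB1,SFB2}.

\begin{propn}\label{propn:SFB}
\begin{enumerate}
\item[(i)] $\V_r(M)$ is closed and is stable under $G$ and under scalars. We have $\V_r(M^*)=\V_r(M)$ and $\V_r(M\otimes N)=\V_r(M)\cap\V_r(N)$.
\item[(ii)] The algebra $H$ is finitely generated, and $H^*(G_r,M)$ is a finitely generated $H$-module.
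\item[(iii)] There is a $G$-equivariant algebra homomorphism $\psi:H\to k[\V_r]$ such that $\psi(f)(t\cdot x)=t^{bp^r/2}\psi(f)(x)$ for $f$ of degree $b$. It induces a homeomorphism from $\V_r$ to the maximal spectrum of $H$, which takes $\V_r(M)$ to the support of $\Ext^*_{G_r}(M,M)$.
\item[(iv)] For $0\le i<r$ there is a $\GL_N$-equivariant map $(\mathfrak{gl}_N^*)\fr\to H^{2p^i}((\GL_N)_r,k)$. For the group $\GL_N$, its composite with $\psi$ takes a linear form $\ell$ to the $p^r$th power of the function $x\mapsto\ell(\bar x_i)$, up to a non-zero scalar and a Frobenius twist of the coefficients. Here $\bar x_i$ is the matrix of $x_i$ on $k^N$. The map $\psi$ commutes with restriction to subgroups.
\end{enumerate}
\end{propn}
\begin{proof}
See~\cite[theorems 1.1 and 1.2]{FS}, \cite[theorems 1.14 and 5.2]{SFB1} and~\cite[sections 5--7]{SFB2}.
\end{proof}

The next Lemma is the only step towards the main theorem which needs $p$ to be good.

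\begin{lem}\label{lem:R}
There are a graded polynomial $G$-algebra $R$ with a good filtration, and a homomorphism of graded $G$-algebras $R\fr\to H$, such that $H$ is a finitely generated $R\fr$-module.
\end{lem}
\begin{proof}
We choose a representation $G\to\GL_N$ which is injective on $G_r$. We also choose a $G$-submodule $\mathfrak m\subseteq\mathfrak{gl}_N^*$ which maps onto $\g^*$ and whose symmetric algebra has a good filtration. For $\SL_n$ take the natural representation and $\mathfrak m=\mathfrak{gl}_n^*$. In the other types the natural or the adjoint representation has a non-degenerate trace form~\cite[I, 5.3]{SS}, and we take $\mathfrak m\cong\g^*$. In both cases the good filtration exists by~\cite[section 4]{AJ}.

Let $R$ be the symmetric algebra on $r$ copies of $\mathfrak m$, placed in degrees $2,2p,\dots,2p^{r-1}$. Proposition~\ref{propn:SFB}(iv) gives the homomorphism. Let $x\in\V_r$ be non-trivial and let $i$ be minimal with $x_i\ne0$. Then $x$ factors through the $i$th Frobenius map of $\Ga r$, so $x_i$ is a non-zero element of $\g$. Hence some element of the $i$th copy of $\mathfrak m$ does not vanish at $x$. So the ideal of $H$ generated by the positive degree part of $R\fr$ has finite codimension, by Proposition~\ref{propn:SFB}(ii) and (iii). The graded Nakayama lemma finishes the proof.
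\end{proof}

Given $x\in\V_r$ and a module or sheaf $Y$ on which $G_r$ acts, let $C_x(Y)$ be the periodic complex
\[
\cdots\longrightarrow Y\xrightarrow{\ x_{r-1}\ }Y\xrightarrow{\ x_{r-1}^{p-1}\ }Y\xrightarrow{\ x_{r-1}\ }\cdots
\]
in which $x_{r-1}$ starts in even degrees. We write $\hat H^i(Y)$ for its cohomology. For a $G$-module $Y$ this is zero if and only if $x\notin\V_r(Y)$.

Let $\mathcal B_x$ be the closed set of all $gB\in G/B$ such that $x$ factors through $gBg^{-1}$. Let $\pi:G/B\to Z=G/G_rB$ be the projection. We write $\LL(\mu)$ for the line bundle on $G/B$ given by $\mu$, and $\LL'(\mu)$ for the line bundle on $Z$ given by $p^r\mu$. As $G_r$ acts trivially on $Z$, it acts $\OO_Z$-linearly on the vector bundle $\pi_*\LL(\mu)$.

\begin{lem}\label{lem:sheaf}
Let $\mu=\mu_0+p^r\mu_1$ with $\mu_0\in X_r$ and $\mu_1\in X^+$. The coherent sheaves $\mathcal H^b=\hat H^b(\pi_*\LL(\mu_0))$ are supported on $\pi(\mathcal B_x)$. There is a convergent spectral sequence
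\[
H^a\bigl(Z,\mathcal H^b\otimes\LL'(\mu_1)\bigr)\ \Longrightarrow\ \hat H^{a+b}(\nabla(\mu)).
\]
In particular $\mathcal B_x$ is not empty.
\end{lem}
\begin{proof}
Suppose $y\notin\mathcal B_x$. The fibre of $\pi_*\LL(\mu_0)$ at $\pi(y)$ is the space of sections of $\LL(\mu_0)$ on the finite scheme $\pi^{-1}\pi(y)$. The stabiliser of $y$ in $\Ga r$ is $\Ga s$ for some $s<r$. Filter the fibre by the powers of the ideal of the $\Ga r$-orbit of $y$. The quotients are induced from $\Ga s$, so they are free over $k[u_{r-1}]/(u_{r-1}^p)$. Thus the complex of vector bundles $C_x(\pi_*\LL(\mu_0))$ has exact fibre at $\pi(y)$, and so it is exact near $\pi(y)$.

We have $\pi_*\LL(\mu)\cong\pi_*\LL(\mu_0)\otimes\LL'(\mu_1)$. This bundle has sections $\nabla(\mu)$ and, by Kempf's vanishing theorem, no higher cohomology. We get the spectral sequence from the \v Cech complex of a finite $T$-stable affine cover of $Z$, or of any conjugate of this cover. For the last assertion take $\mu=0$ and note that $\hat H^0(k)\ne0$.
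\end{proof}

From now on cocharacters are allowed to be rational. An inner product on $X\otimes\Q$ which is invariant under the Weyl group gives a norm on the cocharacters of $G$ which is invariant under conjugation and under $\sigma$.

\begin{defn}
A cocharacter $\phi$ \emph{contracts} $x\in\V_r$ if each $x_i$ is a sum of vectors of $\phi$-weight at least $2p^i$. It is \emph{optimal} for $x$ if it has the least norm among the cocharacters contracting $x$.

The pair $(x,\phi)$ is \emph{balanced} if the following two conditions hold.
\begin{enumerate}
\item[(i)] Each $x_i$ is zero or has $\phi$-weight exactly $2p^i$.
\item[(ii)] Let $B'$ be a Borel subgroup through which $x$ factors, and $T'\subseteq B'$ a maximal torus containing the image of $\phi$. Then $\pair\mu\phi\ge0$ for every weight $\mu$ of $T'$ which is dominant when the roots of $B'$ are taken to be positive.
\end{enumerate}
\end{defn}

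This is the notion of optimality of Kempf~\cite{Ke}. Suppose $\phi$ contracts $x$, and choose $c>0$ with $c\phi$ integral. Then the \emph{limit}
\begin{equation}\label{limit}
x'=\lim_{t\to0}\ (c\phi)(t)\cdot(t^{-2c}\cdot x)
\end{equation}
exists in $\V_r$, and $x'_i$ is the component of $x_i$ of weight $2p^i$. If $x$ lies in $\V_r(M)$ then so does $x'$.

\begin{lem}\label{lem:opt}
Every $x\in\V_r$ has an optimal cocharacter $\phi$, and the pair $(x',\phi)$ is balanced. The optimal cocharacters of all the points of $\V_r$ fall into finitely many conjugacy classes.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sheaf}, $x$ factors through the unipotent radical of a Borel subgroup. So it is contracted by some cocharacter. The contracting cocharacters in a given maximal torus form a rational polyhedron, which depends only on the weights occurring in the $x_i$. Up to conjugacy only finitely many polyhedra arise in this way, and each non-empty one has a unique point of least norm, which is rational. This proves existence and finiteness.

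Now take $B'$, $T'$ and $\mu$ as in condition (ii) for the pair $(x',\phi)$. Let $\eta$ be the cocharacter of $T'$ corresponding to $\mu$ under the inner product, and let $\nu$ be a $T'$-weight occurring in $x_i$. Either $\pair\nu\phi>2p^i$, or $\nu$ occurs in $x_i'\in\Dist(B')$, in which case $\pair\nu\eta\ge0$. So $\phi+\epsilon\eta$ contracts $x$ for small rational $\epsilon>0$. As $\phi$ has least norm we get $(\phi,\eta)\ge0$, that is, $\pair\mu\phi\ge0$.
\end{proof}

\begin{defn}
Let $\Gamma_r(M)$ be the finite set of dominant cocharacters of $T$ which are conjugate to an optimal cocharacter of a point of $\V_r(M)$. We define
\[
h_{M,r}(\nu)=\max_{\phi\in\Gamma_r(M)}\pair\nu\phi ,
\]
and we let $h_{M,r}(N)$ be the maximum of $h_{M,r}(\nu)$ over the weights $\nu$ of $N$.
\end{defn}

If $N$ is $\nabla(\lambda)$ or $L(\lambda)$ then $h_{M,r}(N)=h_{M,r}(\lambda)$.

\section{Some bounds for Frobenius twists}

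We start with the lower bound. Fix a balanced pair $(x,\phi)$, and grade all modules by $\phi$-weights. We lower the weights in degree $2i$ of $C_x(Y)$ by $2ip^r$, and those in degree $2i+1$ by $2ip^r+2p^{r-1}$. The differentials then preserve weights. Put
\[
\tau(Y)=\max\{\,w+ip^r\mid w\text{ is a weight of }\hat H^i(Y)\,\}.
\]
By periodicity only $i=0$ and $i=1$ need be considered. So $\tau(Y)$ is finite if $x\in\V_r(Y)$, and it is $-\infty$ otherwise. A short exact sequence $0\to Y'\to Y\to Y''\to0$ gives
\begin{equation}\label{tau}
\tau(Y)\le\max\{\tau(Y'),\tau(Y'')\}\quad\text{and}\quad\tau(Y')\le\max\{\tau(Y),\tau(Y'')+p^r\}.
\end{equation}

\begin{lem}\label{lem:tau}
There is a constant $C$ such that $\tau(Y)\le p^r\gfd(Y)+C$ for all $G$-modules $Y$.
\end{lem}
\begin{proof}
By~\eqref{tau} it is enough to bound $\tau(\nabla(\mu))$ independently of $\mu$.

We first claim that a section $s\in\nabla(\mu)$ of positive $\phi$-weight vanishes on $\mathcal B_x$. This set is closed and stable under $\phi$. Suppose $s(y)\ne0$ with $y\in\mathcal B_x$. Then the weight of $s$ lies between the weights of the fibres of $\LL(\mu)$ at the two limit points of the $\phi$-orbit of $y$. Such a limit point has the form $gB\in\mathcal B_x$, with $\phi$ a cocharacter of $gTg^{-1}$. The fibre there has weight $\pair{g\mu}\phi$. Now $-g\mu$ is dominant for the roots of $gBg^{-1}$, and $(x,\phi)$ is balanced, so this weight is at most $0$. This proves the claim.

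Fix $\mu_0$, $a$ and $b$ in Lemma~\ref{lem:sheaf}. The line bundles $\LL'(\omega_i)$ on the projective variety $Z$ are generated by their sections. Hence
\[
\bigoplus_{\mu_1\in X^+}H^a\bigl(Z,\mathcal H^b\otimes\LL'(\mu_1)\bigr)
\]
is a finitely generated module over the polynomial ring on the spaces $H^0(Z,\LL'(\omega_i))\subseteq\nabla(p^r\omega_i)$. We choose weight vectors as generators of this ring. By the claim, those of positive weight vanish on the support of $\mathcal H^b$, and so they act nilpotently. The module is therefore finitely generated over a ring with no positive weights, and its weights are bounded above. There are finitely many choices for $\mu_0$, for $a$, and for $b$ modulo $2$. So the spectral sequence gives the required bound.
\end{proof}

\begin{propn}\label{propn:lower}
Let $(x,\phi)$ be balanced with $x\in\V_r(M)$. Let $c$ be the largest $\phi$-weight of $N$. Then
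\[
\gfd\bigl(M\otimes N\fr\bigr)\ge c-\wfd(M).
\]
If $M\cong M^\circ$ then $\gfd\bigl(M\otimes N\fr\bigr)\ge c$.
\end{propn}
\begin{proof}
Let $Y$ be any module with $x\in\V_r(Y)$. Since $G_r$ acts trivially on Frobenius twists, we have $\tau\bigl(Y\otimes(N^{\otimes m})\fr\bigr)=\tau(Y)+p^rmc$. By Lemma~\ref{lem:tau} there is a constant $C_Y$ such that
\begin{equation}\label{rough}
\gfd\bigl(Y\otimes(N^{\otimes m})\fr\bigr)\ge mc-C_Y\quad\text{for all }m\ge1 .
\end{equation}
Put $E=M\otimes M^*$, so that $x\in\V_r(E)$. As $M$ is a direct summand of $M\otimes M^*\otimes M$, the module $E$ is a direct summand of $E^{\otimes m}$. Proposition~\ref{propn:power} and~\eqref{rough} give
\[
m\gfd\bigl(E\otimes N\fr\bigr)\ge\gfd\bigl(E\otimes(N^{\otimes m})\fr\bigr)\ge mc-C_E .
\]
Hence $c\le\gfd\bigl(E\otimes N\fr\bigr)\le\gfd\bigl(M\otimes N\fr\bigr)+\gfd(M^*)$. This is the first assertion.

If $M\cong M^\circ$ then $E\cong M\otimes M^\sigma$. Using both parts of Proposition~\ref{propn:power} we get
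\begin{align*}
2m\gfd\bigl(M\otimes N\fr\bigr)&=\gfd\bigl(E^{\otimes m}\otimes((N\otimes N^\sigma)^{\otimes m})\fr\bigr)\\
&\ge\gfd\bigl(E\otimes((N\otimes N^\sigma)^{\otimes m})\fr\bigr)\\
&=2\gfd\bigl(M\otimes(N^{\otimes m})\fr\bigr)\ \ge\ 2mc-2C_M .
\end{align*}
Now let $m$ tend to infinity.
\end{proof}

We turn to the upper bound. We say that a finite set $\Gamma$ of dominant cocharacters \emph{covers} a module $E$ if every point of $\V_r(E)$ is contracted by a conjugate of a member of $\Gamma$.

\begin{lem}\label{lem:coh}
Suppose $\Gamma$ covers $E$. Then there is a constant $C$ such that, for all $\nu\in X^+$,
\[
H^i\bigl(G,E\otimes\nabla(\nu)\fr\bigr)=0\quad\text{for }i>C+\max_{\phi\in\Gamma}\pair\nu\phi .
\]
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of $(m,\nu)\in\N\times X^+$ with $\pair\nu\phi\le m$ for all $\phi\in\Gamma$. By Gordan's lemma it is a finitely generated monoid. The multiplication maps $\nabla(\nu)\otimes\nabla(\nu')\to\nabla(\nu+\nu')$ are surjective~\cite[II, 14.20]{Jan}. So
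\[
A=\bigoplus_{(m,\nu)\in\Lambda}\nabla(\nu)
\]
is a finitely generated commutative algebra with a good filtration. We grade it by $m$. The weights of $A_m$ are at most $m$ on every conjugate of a member of $\Gamma$.

Let $P^b$ be the $G$-module with $(P^b)\fr=H^b(G_r,E)$, and let $P=\bigoplus_bP^b$. By Proposition~\ref{propn:SFB}(ii) and Lemma~\ref{lem:R}, $P\otimes A$ is a finitely generated $R\otimes A$-module. The theorem of Touz\'e and van der Kallen~\cite{TvdK} says that $H^*(G,A')$ is a finitely generated algebra for every finitely generated commutative $G$-algebra $A'$. We apply it to the trivial extension of $R\otimes A$ by $P\otimes A$. As $R\otimes A$ has a good filtration it has no higher cohomology. We conclude that $H^*(G,P\otimes A)$ is a finitely generated module over the finitely generated algebra $(R\otimes A)^G$.

We claim that an invariant $f\in(R^b\otimes A_m)^G$ with $b>m$ acts nilpotently on $P\otimes A$. Applying $\psi$ to $f$ gives a $G$-equivariant map $\hat f:\V_r\to(A_m)\fr$ with $\hat f(t\cdot x)=t^{bp^r/2}\hat f(x)$. Let $x\in\V_r(E)$, and let $\phi$ be a conjugate of a member of $\Gamma$ which contracts $x$. Applying $\hat f$ to~\eqref{limit} shows that
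\[
t^{-cbp^r}\,(c\phi)(t)\hat f(x)
\]
has a limit as $t\to0$. So every $\phi$-weight occurring in $\hat f(x)$ is at least $bp^r$. But the $\phi$-weights of $(A_m)\fr$ are at most $mp^r$. Thus $\hat f$ vanishes on $\V_r(E)$. By Proposition~\ref{propn:SFB}(iii) the coefficients of $f$, with respect to a basis of $A_m$, act nilpotently on $P$. This proves the claim.

Choose homogeneous generators of $(R\otimes A)^G$. By the claim, $H^*(G,P\otimes A)$ is finitely generated over the subalgebra generated by those with $b\le m$. Hence there is a constant $C'$ such that
\[
H^a(G,P^b\otimes A_m)\ne0\quad\text{implies}\quad a\le C'\text{ and }b\le m+C'.
\]
Given $\nu$, take the least $m$ with $(m,\nu)\in\Lambda$. The Lemma follows from the Lyndon--Hochschild--Serre spectral sequence
\[
H^a\bigl(G,P^b\otimes\nabla(\nu)\bigr)\ \Longrightarrow\ H^{a+b}\bigl(G,E\otimes\nabla(\nu)\fr\bigr).\qedhere
\]
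\end{proof}

\begin{propn}\label{propn:upper}
Suppose $\Gamma$ covers $M\otimes M^\sigma$ and is stable under $-w_0$. Let $c$ be the maximum of $\pair\nu\phi$, for $\phi\in\Gamma$ and $\nu$ a weight of $N$. Then
\[
\gfd\bigl(M\otimes N\fr\bigr)\le c+\gfd(M)+\gfd(N).
\]
\end{propn}
\begin{proof}
By Lemma~\ref{lem:basic}(iv) we may assume that $N$ has a good filtration. The weights of $N^\sigma$ are the negatives of those of $N$, and $\Gamma$ is stable under $-w_0$. So $(N\otimes N^\sigma)^{\otimes m}$ has a good filtration whose sections $\nabla(\nu)$ satisfy $\pair\nu\phi\le2mc$ for all $\phi\in\Gamma$.

Put $Y=M\otimes(N^{\otimes m})\fr$. Lemma~\ref{lem:coh}, applied to $E=M\otimes M^\sigma$, shows that $H^i(G,Y\otimes Y^\sigma)=0$ for $i>2mc+C$. Here $C$ does not depend on $m$. So $\gfd(Y)\le mc+C/2$ by Lemma~\ref{lem:MO}. Now Proposition~\ref{propn:power} gives
\[
m\gfd\bigl(M\otimes N\fr\bigr)=\gfd\bigl(M^{\otimes(m-1)}\otimes Y\bigr)\le(m-1)\gfd(M)+mc+C/2 .
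\]
We divide by $m$ and let $m$ tend to infinity.
\end{proof}

\begin{thm}\label{thm:main}
For all $G$-modules $M$ and $N$, and all $r\ge1$, we have
\[
h_{M,r}(N)-\wfd(M)\ \le\ \gfd\bigl(M\otimes N\fr\bigr)\ \le\ h_{M,r}(N)+\gfd(M)+\gfd(N).
\]
If $M\cong M^\circ$ then the term $\wfd(M)$ may be omitted. If $M$ is tilting and $N$ has a good filtration then
\[
\gfd\bigl(M\otimes N\fr\bigr)=h_{M,r}(N).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:opt}, every member of $\Gamma_r(M)$ belongs to a balanced pair $(x,\phi)$ with $x\in\V_r(M)$. So Proposition~\ref{propn:lower} gives the lower bounds.

The variety $\V_r(M\otimes M^\sigma)=\V_r(M)\cap\sigma\V_r(M)$ is stable under $\sigma$. So $\Gamma=\Gamma_r(M\otimes M^\sigma)$ is stable under $-w_0$. It covers $M\otimes M^\sigma$ and is contained in $\Gamma_r(M)$. Proposition~\ref{propn:upper} now gives the upper bound.
\end{proof}

\section{Irreducible modules and global dimensions}

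We first make the case $r=1$ explicit. Here $\V_1$ is the set of $e\in\g$ with $e^{[p]}=0$. For a nilpotent orbit $\OO$, let $\phi_\OO$ be the dominant cocharacter given by its weighted Dynkin diagram. It is fixed by $-w_0$.

\begin{cor}\label{cor:orbit}
If $\V_1(M)\subseteq\overline\OO$ then the upper bound of Theorem~\ref{thm:main} for $r=1$ holds with the largest $\phi_\OO$-weight of $N$ in place of $h_{M,1}(N)$. If $\OO\subseteq\V_1(M)$ then the same is true of the lower bounds.
\end{cor}
\begin{proof}
By Premet~\cite{Pr} there is an $e\in\OO$ of $\phi_\OO$-weight $2$ for which $\phi_\OO$ is optimal. Moreover $\overline\OO$ consists of the conjugates of the elements of $\g$ which are sums of vectors of weight at least $2$. So in the first case $\{\phi_\OO\}$ covers $M\otimes M^\sigma$. In the second case $(e,\phi_\OO)$ is balanced, by Lemma~\ref{lem:opt}. Now apply Propositions~\ref{propn:upper} and~\ref{propn:lower}.
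\end{proof}

Let $\lambda=\lambda_0+p\lambda_1$ with $\lambda_0\in X_1$ and $\lambda_1\in X^+$. The roots $\alpha$ with $p\mid\pair{\lambda+\rho}{\alpha^\vee}$ are conjugate to those of a Levi subgroup. Let $\OO$ be the Richardson orbit of a corresponding parabolic subgroup. Nakano, Parshall and Vella~\cite[6.2.1 and 7.4.1]{NPV} showed that $\V_1(L(\lambda_0))\subseteq\V_1(\nabla(\lambda_0))=\overline\OO$. Drupieski, Nakano and Parshall~\cite[theorem 4.1]{DNP} showed that equality holds if $p$ exceeds the Coxeter number and Lusztig's character formula is valid for restricted weights. So we have the following.

\begin{cor}\label{cor:nablap}
With this notation,
\[
\gfd(\nabla_p(\lambda))\le\pair{\lambda_1}{\phi_\OO}+\gfd(L(\lambda_0)).
\]
If $\V_1(L(\lambda_0))=\overline\OO$ then $\gfd(\nabla_p(\lambda))$ and $\gfd(L(\lambda))$ are both at least $\pair{\lambda_1}{\phi_\OO}$. In particular, if $L(\lambda_0)=\nabla(\lambda_0)$ then $\gfd(\nabla_p(\lambda))=\pair{\lambda_1}{\phi_\OO}$.
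\end{cor}

\begin{rem}
Take $G=\SL_3$ and $\lambda_1=(a,b)$. If $\lambda_0$ is inside the lower alcove then $\OO$ is regular, and we get $\gfd(\nabla_p(\lambda))=2(a+b)$. If $\lambda_0$ is on a wall and is not the Steinberg weight then $\OO$ is subregular, and we get $a+b$. Inside the upper alcove our upper bound is $2(a+b)+1$. These are the values found in~\cite{P1}, where they were obtained from explicit filtrations.
\end{rem}

For $\SL_2$ and $\SL_3$ the modules $L(\lambda)$ and $\nabla_p(\lambda)$ have the same good filtration dimension, provided $\lambda_0$ is not the Steinberg weight~\cite{P1}. We will see in Remark~\ref{rem:sl4} that this fails for $\SL_4$. The higher Frobenius kernels are therefore needed for irreducible modules.

\begin{thm}\label{thm:irr}
Let $\lambda=\lambda_0+p^r\lambda_1$ with $\lambda_0\in X_r$ and $\lambda_1\in X^+$. Then
\[
0\ \le\ \gfd(L(\lambda))-h_{L(\lambda),r}(\lambda_1)\ \le\ \gfd(L(\lambda_0))+\gfd(L(\lambda_1))\ \le\ |\lambda_0|+|\lambda_1| .
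\]
In particular, if $p^{r-1}\le\sqrt{|\lambda|}<p^r$ then
\[
\gfd(L(\lambda))=h_{L(\lambda),r}(\lambda_1)+O\bigl(\sqrt{|\lambda|}\bigr),
\]
where the implied constant depends only on $G$.
\end{thm}
\begin{proof}
Steinberg's tensor product theorem gives $L(\lambda)\cong L(\lambda_0)\otimes L(\lambda_1)\fr$. So $\V_r(L(\lambda))=\V_r(L(\lambda_0))$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(iii). For the last assertion use $|\lambda_0|\le p^r|\rho|$ and $|\lambda_1|\le p^{-r}|\lambda|$.
\end{proof}

We now consider global dimensions. We abbreviate $h_{k,r}$ to $h_r$, where $k$ is the trivial module. Thus $h_{M,r}\le h_r$ for all $M$, and
\begin{equation}\label{twist}
h_r(\lambda)=\gfd\bigl(\nabla(\lambda)\fr\bigr)\le p^r|\lambda|
\end{equation}
for $\lambda\in X^+$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(iii). The function $h_r$ is convex and positively homogeneous. It does not decrease when we add a dominant weight or a positive root to its argument.

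\begin{lem}\label{lem:gamma}
For $\lambda\in X^+$ the limit $\gamma(\lambda)=\lim_{r\to\infty}p^{-r}h_r(\lambda)$ exists, and
\[
0\le\gamma(\lambda)-p^{-r}h_r(\lambda)\le p^{-r}|\lambda|
\]
for all $r$. Every $S(\lambda)$-module $M$ has $\gfd(M)\le\gamma(\lambda)$.
\end{lem}
\begin{proof}
A composition factor $L(\nu)$ of $M^{\otimes m}$ has $\nu\le m\lambda$. Write $\nu=\nu_0+p^r\nu_1$ with $\nu_0\in X_r$. Theorem~\ref{thm:irr} gives
\[
\gfd(L(\nu))\le h_r(\nu_1)+|\nu_1|+|\nu_0|\le mp^{-r}\bigl(h_r(\lambda)+|\lambda|\bigr)+p^r|\rho| .
\]
The same bound holds for $\gfd(M^{\otimes m})=m\gfd(M)$. Letting $m$ tend to infinity, we get
\begin{equation}\label{bound}
\gfd(M)\le p^{-r}\bigl(h_r(\lambda)+|\lambda|\bigr)\quad\text{for all }r.
\end{equation}
We apply this to the $S(p^s\lambda)$-module $\nabla(\lambda)^{\mathrm F^s}$. By~\eqref{twist} we obtain $p^{-s}h_s(\lambda)\le p^{-r}(h_r(\lambda)+|\lambda|)$ for all $r$ and $s$. So the sequence $p^{-r}h_r(\lambda)$ converges to its supremum, at the stated rate. The last assertion follows from~\eqref{bound}.
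\end{proof}

\begin{thm}\label{thm:glob}
For all $\lambda\in X^+$ we have $\glob S(\lambda)\le2\gamma(\lambda)$. There is a constant $C$, depending only on $G$, such that
\[
\glob S(\lambda)\ge2p^{-r}h_r(\lambda)-Cp^r\quad\text{whenever }\lambda\in\Z\Phi+p^rX .
\]
If $\lambda\in p^rX$ then the term $Cp^r$ may be omitted. In particular, unless $G=\SL_n$ with $p\mid n$, we have for all $\lambda$
\[
\glob S(\lambda)=2\gamma(\lambda)+O\bigl(\sqrt{|\lambda|}\bigr).
\]
\end{thm}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:glob} and Lemma~\ref{lem:gamma}. If $\lambda'\in X^+$ and $p^r\lambda'\le\lambda$, then $\nabla(\lambda')\fr$ is an $S(\lambda)$-module. So $\glob S(\lambda)\ge2h_r(\lambda')$ by~\eqref{twist}. This deals with $\lambda\in p^rX$.

Fix a set of dominant representatives $\kappa$ for $X/\Z\Phi$. Each $\omega_i$ is a strictly positive combination of the simple roots. So we can fix a multiple $j$ of $|X/\Z\Phi|$ such that every $j\omega_i-\kappa$ is a non-negative rational combination of them.

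Let $\lambda\in\Z\Phi+p^rX$ and write $\lambda=\lambda_0+p^r\lambda_1$ with $\lambda_0\in X_r$. If all the coordinates of $\lambda_1$ are less than $j$, then $p^{-r}h_r(\lambda)\le|\lambda|=O(p^r)$ and there is nothing to prove. Otherwise let the $i$th coordinate be at least $j$, and choose $\kappa$ with $p^r(\lambda_1+\kappa)\equiv\lambda$ modulo $\Z\Phi$. Then $\lambda'=\lambda_1+\kappa-j\omega_i$ is dominant and $p^r\lambda'\le\lambda$. We have $p^{-r}\lambda+\kappa=\lambda'+p^{-r}\lambda_0+j\omega_i$. So convexity and~\eqref{twist} give
\[
p^{-r}h_r(\lambda)\le h_r(\lambda')+|\lambda_0|+p^r|j\omega_i| .
\]
This proves the lower bound.

Finally, a good prime divides $|X/\Z\Phi|$ only when $G=\SL_n$ and $p\mid n$. In all other cases $X=\Z\Phi+p^rX$. We choose $r$ as in Theorem~\ref{thm:irr} and apply Lemma~\ref{lem:gamma}.
\end{proof}

\section{The $\SL_n$ case}

In this section $G=\SL_n$ and $p$ is any prime. We compute $h_r$ and $\gamma$.

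Give $u_i\in D_r$ degree $2p^i$, and consider finite dimensional $\Q$-graded $D_r$-modules. The \emph{slope} $\slope(V)$ of such a module is the average of its degrees, counted with multiplicity. We call $V$ \emph{semistable} if no non-zero graded submodule has smaller slope. Every module has a Harder--Narasimhan filtration, with semistable quotients of strictly increasing slope. A map has degree $\delta$ if it raises degrees by $\delta$, and we grade $\Ext$ groups accordingly. If $Q$ and $S$ are semistable then a non-zero homomorphism $Q\to S$ has degree at least $\slope(S)-\slope(Q)$.

A point $x\in\V_r$ is a $D_r$-module structure on $k^n$. A cocharacter is a grading of $k^n$ of slope $0$. Any graded submodule is a member of a complete flag of graded submodules. Hence $(x,\phi)$ is balanced if and only if it makes $k^n$ into a semistable graded $D_r$-module of slope $0$.

Put $u=u_{r-1}$. For $0\le a\le p$ let $I_a=\{a-1,a-3,\dots,1-a\}$, with $I_0$ empty. Let $J_a$ be $k[u]/(u^a)$, graded so that its set of degrees is $p^{r-1}I_a$. As a graded $k[u]$-module any $V$ has a decomposition
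\[
V=\bigoplus_{a=1}^pJ_a\otimes W_a .
\]
The degrees in $\Hom_{k[u]}(J_a,J_b)$ are non-negative multiples of $p^{r-1}$, and degree $0$ occurs only for the scalars when $a=b$. So the algebra
\[
\mathcal E=\End_{k[u]}(V)=\bigoplus_{a,b}\Hom_{k[u]}(J_a,J_b)\otimes\Hom_k(W_a,W_b)
\]
has a second grading $\mathcal E=\bigoplus_{j\ge0}\mathcal E(j)$, where $\mathcal E(j)$ has degree $jp^{r-1}$ in the first tensor factor. We have $\mathcal E(0)=\prod_a\End_k(W_a)$. The action of $D_{r-1}$ on $V$ is a homomorphism $\theta=\sum_j\theta_j:D_{r-1}\to\mathcal E$. Its component $\theta_0$ makes each $W_a$ into a graded $D_{r-1}$-module.

The next Lemma is modelled on Deligne's relative monodromy filtration~\cite[1.6]{De}.

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item[(i)] If $V$ is a semistable $D_r$-module then each non-zero $W_a$ is a semistable $D_{r-1}$-module of slope $\slope(V)$.
\item[(ii)] If $Q$ and $S$ are semistable $D_r$-modules then every degree occurring in $\Ext^1_{D_r}(Q,S)$ is at least $\slope(S)-\slope(Q)-p^r$.
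\end{enumerate}
\end{lem}
\begin{proof}
Part (ii) is trivial for $r=0$. We assume it for $r-1$ and prove both parts for $r$.

(i) Let $s$ be the least slope of a non-zero graded submodule of any $W_a$. Since $\slope(V)$ is a weighted average of the slopes of the $W_a$, it is enough to show that $s\ge\slope(V)$. Let $S_a$ be the largest submodule of $W_a$ of slope $s$, or zero if there is none. Then $S_a$ is semistable, and the Harder--Narasimhan quotients of $W_b/S_b$ have slopes greater than $s$. By induction,
\begin{equation}\label{obstr}
\text{every degree occurring in }\Ext^1_{D_{r-1}}(S_a,W_b/S_b)\text{ is greater than }-p^{r-1}.
\end{equation}

Let $e\in\mathcal E(0)$ be an idempotent of degree zero with image $\bigoplus_aJ_a\otimes S_a$. Then $(1-e)\theta_0e=0$. Suppose that $(1-e)\theta_ie=0$ for all $i<j$, where $j\ge1$. Then $(1-e)\theta_je$ is a derivation of degree zero from $D_{r-1}$ to the bimodule
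\[
(1-e)\mathcal E(j)e=\bigoplus_{a,b}\Hom_{k[u]}(J_a,J_b)_{jp^{r-1}}\otimes\Hom_k(S_a,W_b/S_b).
\]
Its class is given by elements of degree $-jp^{r-1}$ in the groups in~\eqref{obstr}. So the derivation is inner. That is, it equals $\theta_0z-z\theta_0$ for some $z\in(1-e)\mathcal E(j)e$ of degree zero. We replace $\theta$ by $(1+z)\theta(1-z)$, which gives an isomorphic graded $D_r$-module. This leaves $\theta_i$ unchanged for $i<j$, and now $(1-e)\theta_je=0$.

After finitely many steps $eV$ is a graded $D_r$-submodule. It has slope $s$, so $s\ge\slope(V)$ as required.

(ii) For $t\in k$ let $V_t$ be the graded module obtained from $V$ by keeping $u$ and replacing $\theta$ by $\sum_jt^j\theta_j$. For $t\ne0$, let $t$ act on the part of $J_a$ of degree $ip^{r-1}$ by $t^i$. Conjugating by this map shows that $V_t$ is isomorphic to the twist of $V$ by the automorphism $u\mapsto t^{-2}u$ of $D_r$. So $\Ext^1(Q_t,S_t)$ has the same graded dimension as $\Ext^1(Q,S)$ for $t\ne0$. By upper semicontinuity it is enough to prove the bound for $\Ext^1(Q_0,S_0)$.

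By (i) and the K\"unneth formula, this group is a direct sum of terms
\[
\Ext^1(J_a,J_b)\otimes\Hom(W,W')\quad\text{and}\quad\Hom(J_a,J_b)\otimes\Ext^1(W,W').
\]
Here $W$ and $W'$ are semistable $D_{r-1}$-modules, of slopes $\slope(Q)$ and $\slope(S)$, and the first factors are taken over $k[u]/(u^p)$. The first syzygy of $J_a$ is $J_{p-a}$ with its degrees raised by $p^r$. So the degrees in $\Ext^1(J_a,J_b)$ are at least $-p^r$, which gives the bound for terms of the first kind. For terms of the second kind it follows by induction.
\end{proof}

For multisets $Y$ and $Y'$ of rational numbers, let $Y+Y'$ be the multiset of all sums. If they have the same size, we write $Y\preceq Y'$ when $\sum_{y\in Y}f(y)\le\sum_{y\in Y'}f(y)$ for all convex functions $f$. This is the dominance order on their decreasing arrangements. It is preserved by unions, and by adding a fixed multiset.

\begin{defn}
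Let $Y_0(n)$ consist of $n$ zeros. For $r\ge1$ write $n=pm+a$ with $0\le a<p$, and put
\[
Y_r(n)=\bigl(p^{r-1}I_p+Y_{r-1}(m)\bigr)\ \cup\ p^{r-1}I_a .
\]
Let $\phi_{n,r}$ be the dominant cocharacter of $\SL_n$ whose entries are the members of $Y_r(n)$.
\end{defn}

If $2p^r>n$ then $Y_{r+1}(n)=pY_r(n)$. So $\gamma_n=p^{-r}\phi_{n,r}$ is the same for all such $r$. Explicitly, let $n=\sum_in_ip^i$ be the base $p$ expansion of $n$. Then the entries of $\gamma_n$ are the numbers
\[
\frac{p^i-1-2j}{p^i}+\frac{y}{p^{i+1}},\qquad i\ge0,\quad0\le j<p^i,\quad y\in I_{n_i}.
\]
The digits of $n$ play a similar role in the semisimplification of the category of tilting modules for $\GL_n$~\cite{BEEO}.

\begin{lem}\label{lem:greedy}
There is a semistable $D_r$-module of slope $0$ whose multiset of degrees is $Y_r(n)$. The multiset $Y$ of degrees of any semistable $D_r$-module of slope $0$ and dimension $n$ satisfies $Y\preceq Y_r(n)$.
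\end{lem}
\begin{proof}
Consider a module $D_r/(u_0^{a_0},\dots,u_{r-1}^{a_{r-1}})$, shifted to have slope $0$. Any graded submodule has the same degrees as a monomial one, namely its initial ideal. A monomial submodule meets each line in the direction of $u_i$ in a final segment. So its degrees have non-negative sum, and the module is semistable. By its definition, $Y_r(n)$ is the multiset of degrees of a direct sum of such modules. This proves the first assertion.

We prove the second by induction on $r$. At the same time we show that $Y$ is symmetric about $0$ and lies in $[-p^r,p^r]$. All this is clear for $r=0$. By Lemma~\ref{lem:stable}(i),
\[
Y=\bigcup_{a=1}^p\,\bigl(p^{r-1}I_a+Z_a\bigr),
\]
where $Z_a$ is the multiset of degrees of a semistable $D_{r-1}$-module of slope $0$. So $Y$ is symmetric and lies in the stated interval.

For $0\le y\le1$ and $a\ge1$ we have
\begin{equation}\label{convex}
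(I_a+y)\cup(I_a-y)\ \preceq\ (I_a+1)\cup(I_a-1)\ =\ I_{a+1}\cup I_{a-1}.
\end{equation}
For each $a<p$ we pair off the non-zero members of $Z_a$ with their negatives and apply~\eqref{convex}. This gives
\[
Y\preceq\bigl(p^{r-1}I_p+Z_p\bigr)\cup\bigcup_ip^{r-1}I_{a_i}
\]
for some integers $a_i\le p$. The case $y=0$ of~\eqref{convex} shows that $\sum_{z\in I_a}f(z)$ is a convex function of $a$ when $f$ is convex. Hence $I_a\cup I_b\preceq I_{a+1}\cup I_{b-1}$ for $a\ge b\ge1$. Using this repeatedly, we may assume that all but at most one of the non-zero $a_i$ are equal to $p$. Thus
\[
Y\preceq\bigl(p^{r-1}I_p+Z\bigr)\cup p^{r-1}I_a ,
\]
where $n=pm+a$ with $0\le a<p$, and $Z$ is $Z_p$ with some zeros added. Now $Z$ is the multiset of degrees of a semistable $D_{r-1}$-module of slope $0$ and dimension $m$. So $Z\preceq Y_{r-1}(m)$ by induction, and we are done.
\end{proof}

\begin{thm}\label{thm:sln}
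Let $G=\SL_n$, in any positive characteristic, and let $\lambda\in X^+$.
\begin{enumerate}
\item[(i)] For all $r\ge1$ we have $\gfd\bigl(\nabla(\lambda)\fr\bigr)=\pair\lambda{\phi_{n,r}}$.
\item[(ii)] We have $\gfd(L(\lambda))\le\pair\lambda{\gamma_n}$ and $\glob S(\lambda)\le2\pair\lambda{\gamma_n}$.
\item[(iii)] Let $r\ge1$ with $2p^r>n$. If $\lambda\in p^rX$ then
\[
\gfd(L(\lambda))=\pair\lambda{\gamma_n}\quad\text{and}\quad\glob S(\lambda)=2\pair\lambda{\gamma_n}.
\]
The difference $2\pair\lambda{\gamma_n}-\glob S(\lambda)$ is bounded as $\lambda$ runs over the dominant weights in $\Z\Phi+p^rX$. In particular it is bounded on all of $X^+$ if $p\nmid n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:opt} and~\ref{lem:greedy}, every member of $\Gamma_r(k)$ is dominated by $\phi_{n,r}$. So $h_r(\lambda)\le\pair\lambda{\phi_{n,r}}$. By Lemma~\ref{lem:greedy} again, $\phi_{n,r}$ belongs to a balanced pair. So Proposition~\ref{propn:lower}, with $M=k$, shows that $\nabla(\lambda)\fr$ and $L(\lambda)\fr$ both have good filtration dimension at least $\pair\lambda{\phi_{n,r}}$. Together with~\eqref{twist} this proves (i).

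It follows that $\gamma(\lambda)=\pair\lambda{\gamma_n}=p^{-r}h_r(\lambda)$ whenever $2p^r>n$. Parts (ii) and (iii) now follow from Lemma~\ref{lem:gamma}, Theorem~\ref{thm:glob} and the lower bound for $L(\lambda)\fr=L(p^r\lambda)$ just noted.
\end{proof}

\begin{rem}
For $n=3$ the vector $\gamma_3$ is $(\frac12,0,-\frac12)$ if $p=2$, and $(\frac2p,0,-\frac2p)$ if $p\ge3$. So if $p\mid d$ then $S(3,d)$ has global dimension $d$ for $p=2$ and $4d/p$ for $p\ge3$, in agreement with~\cite{P1}. For $n=d=p^i$ we recover Totaro's value $2(p^i-1)$. Some condition on $\lambda$ is needed when $p\mid n$. Indeed for $p=2$ and $d$ odd, the global dimension of $S(2,d)$ is $2\lfloor d/4\rfloor$ by~\cite{P1}, whereas $2\pair{d\omega_1}{\gamma_2}=d$.
\end{rem}

\begin{rem}\label{rem:sl4}
Take $n=4$ and $p=2$. Then $\phi_{4,1}=(1,1,-1,-1)$ and $\phi_{4,2}=(3,1,-1,-3)$. For $\lambda=4m\omega_1$, Theorem~\ref{thm:sln} gives
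\[
\gfd(\nabla_p(\lambda))=2m\quad\text{and}\quad\gfd(L(\lambda))=3m .
\]
So these two dimensions can differ by an amount which grows linearly with $\lambda$.
\end{rem}

We finish with the cases which we have not treated. The proof of Proposition~\ref{propn:lower} makes no use of the hypothesis on $p$, so the lower bounds in Theorem~\ref{thm:main} also hold for bad primes. Our proof of the upper bound needs the good filtration in Lemma~\ref{lem:R}, and we do not know whether that bound remains true in bad characteristic. We have also not considered quantum groups, for which a substitute for the variety of one-parameter subgroups would be needed.

\end{document}
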